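\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theodef}[thm]{Theorem-Definition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\alk}{alk}
\DeclareMathOperator{\Indet}{Indet}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The affine linking invariant via degrees of circle maps}
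\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider disjoint smooth maps of closed oriented manifolds $N_1,N_2$
into an oriented manifold of dimension $\dim N_1+\dim N_2+1$. Chernov
and Rudyak proved that counting crossings during a homotopy defines an
invariant $\alk$ of such pairs, whatever their homology classes are.
Their argument uses a stratification of the discriminant in the space
of maps.

We give a short proof of their theorem. Along a loop of pairs, let the
two components move in separate times $s$ and $t$. They then meet along
finitely many circles, and the theorem reduces to the identity
$\deg(t-s)=\deg t-\deg s$ on each circle. Homotopy invariance of the
crossing count is not needed.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds are of class $C^\infty$ and have no boundary, and
$S^1=\R/\Z$. We fix a connected oriented manifold $M$, which may be
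noncompact, and closed oriented manifolds $N_1,N_2$, which may be
disconnected. Their dimensions $m,n_1,n_2$ satisfy $n_1+n_2+1=m$.

Choose a path component $\NN_i$ of $C^\infty(N_i,M)$ for $i=1,2$. Put
$\NN=\NN_1\times\NN_2$ and
\[
\B=\{(f_1,f_2,x,y)\in\NN\times N_1\times N_2\mid f_1(x)=f_2(y)\}.
\]
The image $\Sigma$ of $\B$ in $\NN$ is the \emph{discriminant}, and the
points of $\NN\setminus\Sigma$ are called \emph{links}.

The usual integer linking number requires both components of a link to
be zero-homologous. The main theorem of Chernov and Rudyak
\cite[Theorem-Definition~3.9]{CR} removes this restriction. It provides
a link homotopy invariant
\[
\alk\colon\NN\setminus\Sigma\to\Omega_0(\B)/\Indet
\]
with prescribed jumps across $\Sigma$, unique up to an additive
constant. The subgroup $\Indet$ records the crossings that occur when
one component runs along a loop while the other stays at rest. The
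invariant was applied to causality in \cite{CR2}. For related
invariants in $3$--manifolds see Schneiderman \cite{Sch} and Vassiliev
\cite{Vas}.

The heart of the theorem is that the crossing count of a loop lies in
$\Indet$ even when both components move. In \cite[Section~4]{CR} this
is obtained in two steps.

(1)\quad The count is shown to be homotopy invariant. For this, $\Sigma$
is stratified, a disk in $\NN$ is moved off the part of codimension
$\ge3$, and the disk is cut into standard pieces.

(2)\quad The resulting homomorphism on $\pi_1(\NN)$ is evaluated on
the two factors of $\pi_1(\NN_1)\times\pi_1(\NN_2)$.

Another approach to linking comes from the intersection theory of
Hatcher and Quinn \cite{HQ}. Koschorke \cite{Kos}, Klein and Williams
\cite[Section~9]{KW} and Munson \cite{Mun} assign a class in the twisted
bordism of a path space to a link with a homotopy to a reference
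position. Their methods replace the strata in step (1) by a bordism
argument or by stable homotopy theory. Step (2) is still required in
order to forget the homotopy.

The goal of this paper is a proof in which neither step occurs. Given a
loop $(\alpha,\beta)$ in $\NN$, look at the intersection points of
$\alpha(s)$ and $\beta(t)$ for \emph{all} $s,t\in S^1$. In general
position they form a closed $1$--manifold $V$, and $s,t$ are maps
$V\to S^1$. The degree of $t$ counts crossings with the second component
at rest, the degree of $s$ counts those with the first component at
rest, and the degree of $t-s$ counts the crossings of the given loop.
So the required relation is
\[
\deg(t-s)=\deg t-\deg s.
\]
All the general position that we need comes from one explicit
finite-dimensional family of perturbations.

We take the definitions from \cite{CR}, together with the plan of
summing crossings along a path from a base link, but we use none of the
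results proved there. The manifold $V$ is the pullback that defines the
pairing $\mu_{1,1}$ of \cite{CR}. Sorting intersection points by the
components of an auxiliary space goes back to Nielsen theory, compare
\cite{HQ,Kos}. Perturbing in Euclidean space and retracting to $M$ is
standard \cite{GP}, and is used for links in \cite[Section~2.1]{Vas}.
Formula \eqref{key} below is a form of \cite[Proposition~4.5]{CR}. Our
contribution is its direct derivation from degrees on $V$, which we have
not seen elsewhere.

Section~\ref{pairings} describes $\Indet$. The theorem is stated in
Section~\ref{affine} and proved in Section~\ref{secproof}.
Section~\ref{local} is a supplement that extends the jump formula to
continuous paths and degenerate crossings.

\section{The pairings $\mu_{1,0}$ and $\mu_{0,1}$}\label{pairings}

The group $\Omega_0(\B)=H_0(\B)$ is freely generated by the path
components of $\B$. We write $[c]$ for the component of $c\in\B$. A path
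or loop $\alpha$ in $\NN_i$ is \emph{smooth} if its \emph{trace}
$\wt\alpha(t,x)=\alpha(t)(x)$ is a smooth map.

Let $c=(f_1,f_2,x,y)\in\B$ and $z=f_1(x)$. Take positive frames
$\mathfrak r_1$ of $T_xN_1$ and $\mathfrak r_2$ of $T_yN_2$, and put
\[
\omega(w)=\omega_c(w)=
\det\bigl(df_1(\mathfrak r_1),\,w,\,df_2(\mathfrak r_2)\bigr),
\qquad w\in T_zM,
\]
where the determinant refers to a positive basis of $T_zM$. The linear
form $\omega$ is defined up to a positive factor, and $\omega(w)\ne0$
exactly when $w$ and the images of $df_1,df_2$ span $T_zM$. If $n_i=0$,
then $\mathfrak r_i$ is empty, and this determinant and all Jacobians
below are multiplied by the orientation sign of the point of $N_i$.

\begin{defn}\label{indet}
Let $\alpha$ be a smooth loop in $\NN_1$ whose trace is transverse to
$g\in\NN_2$, and let $\beta$ be a smooth loop in $\NN_2$ whose trace is
transverse to $f\in\NN_1$. Consider the finite sums
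\begin{align*}
\alpha\cdot g&=\sum_{\wt\alpha(s,x)=g(y)}
 \sign\omega\bigl(\partial_s\wt\alpha(s,x)\bigr)\,[\alpha(s),g,x,y],\\
f\cdot\beta&=\sum_{f(x)=\wt\beta(t,y)}
 \sign\omega\bigl(\partial_t\wt\beta(t,y)\bigr)\,[f,\beta(t),x,y].
\end{align*}
The \emph{indeterminacy subgroup} $\Indet\subset\Omega_0(\B)$ is
generated by all such sums. Let $q\colon\Omega_0(\B)\to\A=
\Omega_0(\B)/\Indet$ be the projection.
\end{defn}

This is the subgroup
$\operatorname{Im}\mu_{1,0}+\operatorname{Im}\mu_{0,1}$ of
\cite[Definition~3.7]{CR}. Indeed, $\mu$ is defined there as the oriented
pullback of transverse representatives. So the two sums are
$\pm\mu_{1,0}([\alpha],[g])$ and $\pm\mu_{0,1}([f],[\beta])$, with signs
that depend only on the dimensions and on orientation conventions. They
generate both images because every closed $1$--manifold is a union of
circles.

\section{Affine linking invariants}\label{affine}

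Paths are parametrized by $[0,1]$ unless another interval is indicated.
A \emph{crossing} of a path $\gamma=(\gamma_1,\gamma_2)$ in $\NN$ is a
triple $(x,t,y)$ with $\wt\gamma_1(t,x)=\wt\gamma_2(t,y)$. It determines
the point $c=(\gamma(t),x,y)$ of $\B$.

\begin{defn}\label{generic}
A crossing of a smooth path is \emph{transverse} if $\omega_c(\vv)\ne0$,
where
\[
\vv=\partial_t\wt\gamma_1(t,x)-\partial_t\wt\gamma_2(t,y)
\]
is the relative velocity. A smooth path is \emph{generic} if its ends
are links, all its crossings are transverse, and no two of them occur at
the same time. A \emph{generic loop} is a smooth loop that is generic as
a path.
\end{defn}

In positive charts, a crossing is a zero of the map
\begin{equation}\label{difference}
(x,t,y)\mapsto\wt\gamma_1(t,x)-\wt\gamma_2(t,y)\in\R^m,
\end{equation}
and the Jacobian at this zero is $(-1)^{n_2}\omega_c(\vv)$. Hence
transverse crossings are isolated, and by compactness a generic path has
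finitely many crossings. Its \emph{crossing count} is
\[
\Delta(\gamma)=\sum_{\text{crossings}}\sign\omega_c(\vv)\,[c]
\in\Omega_0(\B).
\]

\begin{rem}
These are the generic paths and signs of \cite[3.1--3.6]{CR}, where the
relative displacement $\delta\vv+O(\delta^2)$ in a small time $\delta>0$
is used in place of $\vv$. We understand transversality there in the
usual first-order sense. Tangencies have to be excluded: for $M=\R$ and
$N_1,N_2$ points we have $\A=\Z$, and the path $(t^2,0)$, $|t|\le1$, has
equal ends although its only crossing has nonzero displacement. The jump
at an arbitrary isolated crossing is computed in Section~\ref{local}.
\end{rem}

\begin{theodef}[Chernov--Rudyak]\label{main}
There is a function $\alk\colon\NN\setminus\Sigma\to\A$ with the
following properties:
\begin{enumerate}
\item[(a)] it takes a single value on each path component of
$\NN\setminus\Sigma$;
\item[(b)] $\alk(f')-\alk(f)=q(\Delta(\gamma))$ for every generic path
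$\gamma$ from $f$ to $f'$.
\end{enumerate}
Any two such functions differ by a constant. They are called \emph{affine
linking invariants}.
\end{theodef}

\section{Proof of Theorem~\ref{main}}\label{secproof}

\begin{lem}\label{circles}
Let $\gamma=(\alpha,\beta)$ be a generic loop whose traces $\wt\alpha$
and $\wt\beta$ are transverse to each other. Then, for almost all
$s_0,t_0\in S^1$,
\begin{equation}\label{key}
\Delta(\gamma)=\alpha\cdot\beta(t_0)-\alpha(s_0)\cdot\beta .
\end{equation}
\end{lem}

\begin{proof}
By transversality,
\[
V=\{(x,s,t,y)\in N_1\times S^1\times S^1\times N_2\mid
\wt\alpha(s,x)=\wt\beta(t,y)\}
\]
is a closed $1$--manifold. In positive charts it is the regular zero set
of $F=\wt\alpha(s,x)-\wt\beta(t,y)$. Orient it as a level set: the
derivative along $V$ of a function $u(x,s,t,y)$ has the same sign
($+$, $-$ or $0$) as the Jacobian
\[
J(u)=\det d(F,u)=\det
\begin{pmatrix}
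\partial_x\wt\alpha&\va&-\vb&-\partial_y\wt\beta\\
\partial_xu&\partial_su&\partial_tu&\partial_yu
\end{pmatrix},
\qquad \va=\partial_s\wt\alpha,\quad\vb=\partial_t\wt\beta .
\]
Expand along the last row. For both $u=t$ and $u=s$ the signs combine
to $(-1)^{m+n_1+n_2+1}=1$, and so
\begin{equation}\label{jacobians}
J(t)=\omega(\va),\qquad J(s)=\omega(\vb),\qquad J(t-s)=\omega(\va-\vb).
\end{equation}

The map $(x,s,t,y)\mapsto(\alpha(s),\beta(t),x,y)$ sends each circle $K$
of $V$ into one path component $[K]$ of $\B$. For a smooth map
$u\colon V\to S^1$ put
\[
\Deg u=\sum_K\deg(u|_K)\,[K]\in\Omega_0(\B).
\]
Like the ordinary degree, $\Deg u$ is additive in $u$ and equals the
signed count of the preimages of any regular value.

Let $s_0$ and $t_0$ be regular values of $s,t\colon V\to S^1$. By
\eqref{jacobians}, the products in \eqref{key} are defined, and
\[
\Deg t=\alpha\cdot\beta(t_0),\qquad\Deg s=\alpha(s_0)\cdot\beta .
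\]
The zeros of $t-s$ on $V$ are the crossings of $\gamma$, and at these
points $\va-\vb=\vv$. So \eqref{jacobians} also shows that $0$ is a
regular value of $t-s$ and that $\Deg(t-s)=\Delta(\gamma)$. Now
\eqref{key} is the identity $\Deg(t-s)=\Deg t-\Deg s$.
\end{proof}

\begin{ex}
Let $M=S^1$ and let $N_1,N_2$ be points. The loops $\alpha(s)=12s$ and
$\beta(t)=t+\frac12$ are the hands of a clock started at six. Here $V$
is one circle, $\deg t=12$ and $\deg s=1$, and the hands meet eleven
times.
\end{ex}

For general position we use two textbook facts
\cite[Chapter~2, \S3]{GP}. First, for a submanifold $M\subset\R^k$ there
is a submersion $\rho$ from an open neighborhood of $M$ onto $M$ that is
the identity on $M$. Second, if a smooth map of manifolds
$G\colon D\times X\to Y$ is transverse to a submanifold $Z\subset Y$,
then so is $G(p,\cdot)$ for almost every $p\in D$ (the transversality
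theorem).

\begin{con}\label{perturb}
Embed each of $M,N_1,N_2$ in some $\R^k$. Given a smooth path $\gamma$
and a pair $p=(p_1,p_2)$ of affine maps $\R^k\to\R^k$, define $\gamma^p$
by
\[
\wt\gamma_i^{\,p}(t,x)=
\rho\bigl(\wt\gamma_i(t,x)+\sin^2(\pi t)\,p_i(x)\bigr),\qquad i=1,2.
\]
By compactness this makes sense for $p$ in an open ball $D$ around $0$.
The path $\gamma^p$ has the same ends as $\gamma^0=\gamma$, and it is a
smooth loop if $\gamma$ is. An affine map can take arbitrary values at
two distinct points. Hence, for $0<t<1$, the values of
$\gamma_i^p(t)$ at one point or at two distinct points of $N_i$, viewed
as functions of $p_i$, give a submersion to $M$ or to $M\times M$,
respectively.
\end{con}

\begin{lem}\label{position}
Let $\gamma$ be a smooth path whose ends are links.
\begin{enumerate}
\item[(i)] For almost every $p\in D$ the path $\gamma^p$ is generic.
\item[(ii)] If $\gamma$ is a smooth loop, then for almost every $p\in D$
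the two traces of $\gamma^p$ are transverse to each other.
\end{enumerate}
\end{lem}

\begin{proof}
Put $E_p(x,s,t,y)=(\wt\gamma_1^{\,p}(s,x),\wt\gamma_2^{\,p}(t,y))$ and
let $\diag\subset M\times M$ be the diagonal. We apply the transversality
theorem to three families.

(i) Restrict to $0<t<1$, since there are no crossings at the ends. The
family $E_p(x,t,t,y)$ is transverse to $\diag$, as we see by varying
$p_1$. So for almost every $p$ all crossings are transverse. Next, the
family
\[
\bigl(E_p(x,t,t,y),\,E_p(x',t,t,y')\bigr),\qquad(x,y)\ne(x',y'),
\]
is transverse to $\diag\times\diag$: vary $p_1$ if $x\ne x'$, and $p_2$
otherwise. For fixed $p$ its domain has dimension $2m-1$, while
$\diag\times\diag$ has codimension $2m$. So for almost every $p$ there
are no simultaneous crossings.

(ii) The family $E_p$ on $N_1\times S^1\times S^1\times N_2$ is
transverse to $\diag$. Indeed, vary $p_1$ if $s\ne0$, and $p_2$ if
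$t\ne0$. For $s=t=0$ it misses $\diag$, since $\gamma(0)$ is a link.
\end{proof}

\begin{cor}\label{loops}
Every generic loop $\gamma$ has $\Delta(\gamma)\in\Indet$.
\end{cor}

\begin{proof}
Let $p$ range over a small ball around $0$. By the implicit function
theorem applied to \eqref{difference}, each crossing of $\gamma$
continues to a unique nearby crossing of $\gamma^p$. This crossing
depends continuously on $p$, so it keeps its sign and its path component
in $\B$. By compactness $\gamma^p$ has no other crossings. Choose $p$
that satisfies both parts of Lemma~\ref{position}. Then
$\Delta(\gamma)=\Delta(\gamma^p)\in\Indet$ by Lemma~\ref{circles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
To concatenate smooth paths, we first reparametrize them by a smooth
function $\varphi\colon[0,1]\to[0,1]$ that equals $0$ near $0$, equals
$1$ near $1$, and has $\varphi'>0$ wherever $0<\varphi<1$. The
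concatenation is then smooth, and it is a smooth loop if it is closed.
A concatenation of generic paths is generic and the counts add.
Reversing a generic path changes the sign of its count.

Every $f\in\NN$ is joined to all nearby $f'\in\NN$ by the smooth path
\begin{equation}\label{segment}
t\mapsto\rho\circ\bigl((1-t)f+tf'\bigr),
\end{equation}
taken componentwise. Since $\NN$ is connected, any two of its points are
joined by a smooth path. By Lemma~\ref{position}(i), any two links are
joined by a generic path.

Fix a link $*$. For each link $f$ choose a generic path $\gamma_f$ from
$*$ to $f$, and put
\[
\alk(f)=q(\Delta(\gamma_f)).
\]
If $\gamma$ is a generic path from $f$ to $f'$, then
Corollary~\ref{loops} for the loop $\gamma_f\,\gamma\,\gamma_{f'}^{-1}$
gives
\[
\Delta(\gamma_f)+\Delta(\gamma)-\Delta(\gamma_{f'})\in\Indet .
\]
This is (b). If $f$ is a link and $f'$ is close enough to $f$, then the
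path \eqref{segment} has no crossings. So $\alk$ is locally constant by
(b), which gives (a). Finally, if $\alk'$ also satisfies (b), then
$\alk'(f)-\alk'(*)=q(\Delta(\gamma_f))=\alk(f)$ for every link $f$.
\end{proof}

\section{Relation between $\alk$ and local degrees}\label{local}

Define the \emph{index} of an isolated crossing of a continuous path to
be $(-1)^{n_2}$ times the local degree of the map \eqref{difference} at
that crossing. For a transverse crossing the index is
$\sign\omega_c(\vv)$. The next statement shows that property (b) needs
neither smoothness in time nor nondegeneracy.

\begin{prop}
Let $\gamma$ be a continuous path in $\NN$ from a link $f$ to a link
$f'$ with finitely many crossings. Let $d_j$ be their indices and $c_j$
the corresponding points of $\B$. Then
\[
\alk(f')-\alk(f)=q\Bigl(\sum_jd_j[c_j]\Bigr).
\]
\end{prop}

\begin{proof}
Fix $c=(g_1,g_2,x,y)\in\B$. We claim that $[c']=[c]$ whenever
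$c'=(g_1',g_2',x',y')\in\B$ is sufficiently $C^0$--close to $c$. Join
$x$ to $x'$ and $y$ to $y'$ by short paths $x_\tau$ and $y_\tau$, and put
\[
h_i^\tau=(1-\tau)g_i+\tau g_i',\qquad
w_\tau=h_1^\tau(x_\tau)-h_2^\tau(y_\tau)\in\R^k .
\]
The vectors $w_\tau$ are small and $w_0=w_1=0$. Therefore
$\bigl(\rho\circ h_1^\tau,\ \rho\circ(h_2^\tau+w_\tau),\
x_\tau,\ y_\tau\bigr)$ is a path in $\B$ from $c$ to $c'$, as claimed.

Subdivide $\gamma$ finely, replace the pieces by paths \eqref{segment},
and apply Lemma~\ref{position}(i) with $p$ small. This gives a generic
path $\gamma'$ from $f$ to $f'$ whose traces are as $C^0$--close to those
of $\gamma$ as we wish. Surround the crossings of $\gamma$ by small
disjoint coordinate balls in $N_1\times(0,1)\times N_2$. If the
approximation is close enough, all crossings of $\gamma'$ lie in these
balls. Those in the $j$th ball have class $[c_j]$ by the claim, and
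their signs add up to $d_j$ by homotopy invariance of the Brouwer
degree. Thus $\Delta(\gamma')=\sum_jd_j[c_j]$, and
Theorem~\ref{main}(b) applies.
\end{proof}

\end{document}
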